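# Belief propagation for the Gallai–Edmonds decomposition of sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An edge of a graph is mandatory if it lies in every maximum matching, and blocking if it lies in none. We find the limiting proportions of such edges, and the Gallai–Edmonds decomposition, in a sparse random graph with given degrees, under a nondegeneracy condition on the degree distribution. The result covers $G(n,c/n)$ for every $c$. For $c>e$ the proportions do not concentrate. They converge in law to two values, each of probability $1/2$, according to whether the decomposition has a giant factor-critical component. This gives the extension in expectation conjectured by Enriquez, Liu, Ménard and Perchet for these random graphs, and shows that no such extension follows from local convergence alone. We also prove that belief propagation, together with one global bit, classifies all but $o(n)$ vertices and edges.

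## 1 Introduction

We study the set of all maximum matchings of a sparse random graph. Let $G=(V,E)$ be a graph with $n$ vertices, matching number $\nu(G)$ and deficiency $\operatorname{def}(G)=n-2\nu(G)$. An edge is *mandatory* if every maximum matching contains it, *blocking* if none does, and *flexible* otherwise. The corresponding partition of the vertices is the *Gallai–Edmonds decomposition*. It consists of the set $D=D(G)$ of vertices missed by some maximum matching, the set $A$ of vertices outside $D$ with a neighbor in $D$, and the set $C$ of remaining vertices.

The limit of $\nu(G)/n$ is known for $G(n,c/n)$ [14], and more generally for graphs that converge locally to a Galton–Watson tree [5]. Enriquez, Liu, Ménard and Perchet [8] found the limiting proportions of mandatory and blocking edges when a certain map has a unique fixed point. For $G(n,c/n)$ this means $c\le e$. They conjectured that their result extends, in expectation, to $c>e$ and to generic degree distributions [8, Section 7.3].

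We obtain the full limit law for random graphs with given degrees. For example, let $c>e$, let $a$ be the smallest solution of $a=e^{-ce^{-ca}}$, and let $b=e^{-ca}$. With probability tending to $1/2$, the set $D$ of $G(n,c/n)$ has $(a+o(1))n$ vertices and a proportion $a(2b-a)+o(1)$ of the edges are mandatory. Otherwise these numbers are $(b+o(1))n$ and $a^2+o(1)$.

We first mention two settings in which this structure is used.

## 2 Applications of the decomposition

### 2.1 Pairwise exchange

In pairwise kidney exchange, vertices are patient–donor pairs and edges are feasible swaps. Roth, Sönmez and Ünver [17] describe the efficient outcomes through the Gallai–Edmonds decomposition. Pairs in $A\cup C$ are served in every efficient outcome, so priorities and lotteries only decide which pairs of $D$ are served.

### 2.2 Constraint propagation

A constraint solver that must pair up objects can discard every edge that belongs to no admissible matching [16]. For maximum matchings, the blocking edges can be discarded and the mandatory edges can be fixed. Their proportions measure how much of an instance is resolved before any search.

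## 3 Background and overview of the methods

Karp and Sipser [14] analyzed the repeated removal of a leaf and its neighbor. For $c\le e$ this removes almost all edges of $G(n,c/n)$, while for $c>e$ a core of linear size remains [3]. Frieze and Pittel [9] proved that this core, apart from isolated odd cycles, has a matching missing at most one vertex. Their theorem already indicates a role for parity. For general degrees, however, leaf removal need not determine even the asymptotic matching number [5].

Zdeborová and Mézard [19] studied the monomer–dimer model of [10] by the cavity method, and predicted that the messages separate into three scales at low temperature. Bordenave, Lelarge and Salez [5] combined this model with the objective method [2] to compute the matching number.

Two-valued limits have been found in bipartite problems. Jia et al. [13] observed them in the control of directed networks. Coja-Oghlan et al. [6] proved one for the frozen variables of a sparse square matrix over $\mathbb F_2$.

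Our proof starts with the recursive distributional equation (RDE, see [1]) of the monomer–dimer model, for which we establish the three scales. Complementary slackness then forces every nearly optimal dual solution to propagate along the edges of the middle scale. A first moment inequality of the kind used by Backhausz and Szegedy [4] leaves two global possibilities. Finally, an edge switching exchanges these two possibilities, so they are equally likely.

## 4 Contributions of this paper

The objective method usually treats quantities that are insensitive to a few edges. The quantities considered here can change macroscopically when two edges are switched. We therefore combine the local description with two global arguments: a dichotomy for nearly optimal dual solutions (Lemma 7), and a passage from nearly maximum matchings to exactly maximum ones (Lemma 10).

We use neither leaf removal nor a perfect matching theorem for the core. The results thus also apply when the relevant fixed point is not the one found by leaf removal.

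## 5 Main results

Let $G=G_n$ be uniform among simple graphs with a given graphical degree sequence $d_1,\dots,d_n$. We assume that $\sum_v d_v^2=O(n)$ and that the empirical degree distribution converges to a law $\pi$ with $\pi(\{3,4,\dots\})>0$. Let $\varphi$ be the generating function of $\pi$, and put

$$\mu=\varphi'(1),\qquad h(x)=\varphi'(1-x)/\mu,\qquad F(x)=\varphi(1-x)+\varphi(1-h(x))+\mu xh(x)-1 .$$

**Assumption.** $F$ has at most two global maximizers on $[0,1]$. We denote them by $a\le b$, with $a=b$ if there is only one.

The same condition appears in [8]. We do not treat distributions with three or more tied maxima.

The function $h$ is strictly decreasing, and

$$F'(x)=\mu h'(x)\bigl(x-h(h(x))\bigr). \tag{1}$$

So every maximizer $x$, including an endpoint, is fixed by $h\circ h$, and then $F(h(x))=F(x)$. It follows that $h(a)=b$ and $h(b)=a$. Set

$$\tau=\mu a(b-a),\qquad \kappa=\varphi(1-a)-\varphi(1-b)-\tau .$$

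The constant $\kappa$ is positive when $a<b$. Call $G$ *odd* if $a<b$ and some component of $G[D]$ has at least $\kappa n/2$ vertices. Otherwise call $G$ *even*.

**Theorem 1.**

(a) *Up to errors that tend to zero in probability, the following values hold.*

| | $G$ even | $G$ odd |
|---|---|---|
| $\lvert D\rvert/n$ | $\varphi(1-b)$ | $\varphi(1-a)$ |
| $\lvert A\rvert/n$ | $1-\varphi(1-a)-\mu ab$ | $1-\varphi(1-a)-\mu a^2$ |
| order of the largest component of $G[D]$, over $n$ | $0$ | $\kappa$ |
| proportion of mandatory edges | $a(2b-a)$ | $a^2$ |
| proportion of blocking edges | $(1-b)(1+b-2a)$ | $(1-b)^2$ |

(b) *If $0<a<b$, then $\mathrm P(G\text{ is odd})\to1/2$.*

(c) *In all cases, the expected proportions of mandatory and blocking edges converge to $ab$ and $(1-a)(1-b)$.*

**Corollary 1.** *Theorem 1 holds for $G(n,c/n)$ for every $c>0$, with $a$ and $b$ the smallest and largest solutions of $x=e^{-ce^{-cx}}$. For $c>e$ there are two sequences of random graphs that converge locally to the Poisson$(c)$ Galton–Watson tree, but whose expected proportions of mandatory edges have different limits. The same holds for blocking edges.*

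Our second result identifies the individual vertices and edges. We define a belief propagation (BP) algorithm with parameters $\zeta\in(0,1)$ and $r\ge1$.

**Initialization:** $X^0(u\to v)=0$.

**Update rule:**
$$X^{k+1}(u\to v)=\Bigl(\zeta+\sum_{w\sim u,\ w\ne v}X^k(w\to u)\Bigr)^{-1}. \tag{2}$$

**Decision rule:** The *label* $m(u\to v)$ that $u$ sends to $v$ is $1$ if $X^r(u\to v)>\zeta^{-1/2}$, is $0$ if $X^r(u\to v)<\zeta^{1/2}$, and is $\frac12$ otherwise.

The *type* of an edge is the pair of its two labels.

**Theorem 2.** *There are $\zeta_n\to0$ and $r_n\to\infty$ for which the following tables are correct for all but $o_{\mathrm P}(n)$ vertices and edges.*

| class | labels received | limiting density | $G$ even | $G$ odd |
|---|---|---|---|---|
| $V_D$ | all $0$ | $\varphi(1-b)$ | $D$ | $D$ |
| $V_A$ | at least two $1$s | $1-\varphi(1-a)-\mu ab$ | $A$ | $A$ |
| $V_P$ | one $1$, the rest $0$ | $\mu a^2$ | $C$ | $C$ |
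| $V_H$ | exactly one $1$, some $\frac12$ | $\tau$ | $C$ | $A$ |
| $V_T$ | one $\frac12$, the rest $0$ | $\tau$ | $C$ | $D$ |
| $U$ | no $1$, at least two $\frac12$s | $\kappa$ | $C$ | $D$ |

| type | $G$ even | $G$ odd |
|---|---|---|
| $(1,1)$ | mandatory | mandatory |
| $(1,\frac12)$ | mandatory | flexible |
| $(1,0)$ or $(\frac12,\frac12)$ | flexible | flexible |
| $(\frac12,0)$ | blocking | flexible |
| $(0,0)$ | blocking | blocking |

## 6 Local weak convergence

### 6.1 Known results

Let $\mathcal T$ be the Galton–Watson tree whose root has $N\sim\pi$ children and whose other vertices have $\hat N$ children, where $\hat N$ has generating function $\varphi'/\mu$. Thus $h(x)=\mathrm E(1-x)^{\hat N}$. We use three facts about $G_n$.

- $G_n$ has the law of the configuration model conditioned on being simple, an event whose probability is bounded away from zero [12].
- $G_n$ converges locally in probability to $\mathcal T$ [11].
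- $\operatorname{def}(G_n)/n\to\max F$ in probability. This holds for every graph sequence with local limit $\mathcal T$ [5].

We also use the Gallai–Edmonds theorem and its stability lemma [15, Section 3.2].

- **(GE1)** The components of $G[D]$ are factor-critical, and their number is $|A|+\operatorname{def}(G)$.
- **(GE2)** Every maximum matching contains a perfect matching of $G[C]$ and matches $A$ into $D$.
- **(GE3)** Every vertex of $A$ has neighbors in at least two components of $G[D]$.
- **(GE4)** If $y\in A$, then $D(G-y)=D$, $A(G-y)=A\setminus\{y\}$ and $\nu(G-y)=\nu(G)-1$.

An edge $uv$ with $v\in D$ is flexible: take a maximum matching that misses $v$ and exchange its edge at $u$ for $uv$. By (GE2), an edge with an end in $A$ and no end in $D$ is blocking.

### 6.2 The monomer–dimer measure

Give a matching of $G$ that misses $k$ vertices the weight $\zeta^k$, and let $Z(G)$ be the total weight. Under the resulting probability measure, let $q_v$ be the probability that $v$ is missed and $x_{uv}$ the probability that $uv$ is used.

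Put $R(u\to v)=Z(G-u-v)/Z(G-v)$. The identity $Z(G)=\zeta Z(G-v)+\sum_{u\sim v}Z(G-u-v)$ gives

$$q_v=\frac{\zeta}{\zeta+\sum_{w\sim v}R(w\to v)},\qquad x_{uv}=\frac{R(u\to v)}{\zeta+\sum_{w\sim v}R(w\to v)}. \tag{3}$$

Suppose that the ball of radius $r+2$ about $v$ is a tree. Iterating the same identity and using the monotonicity of (2) shows that $R(u\to v)$ lies between $X^r(u\to v)$ and $X^{r+1}(u\to v)$.

There are at most $2^{|E|}$ matchings, and $Z(G)\ge\zeta^{\operatorname{def}(G)}$. Hence the mean of $\zeta^{\operatorname{def}(G)-k}$ is at most $2^{|E|}$. By Jensen's inequality,

$$0\le\sum_vq_v-\operatorname{def}(G)\le\frac{|E|\log2}{\log(1/\zeta)}. \tag{4}$$

## 7 Recursive distributional equation

On $\mathcal T$, the update rule leads to the RDE

$$X\overset{\mathrm D}=\Bigl(\zeta+\sum_{i\le\hat N}X_i\Bigr)^{-1}, \tag{5}$$

where the $X_i$ are independent copies of $X$. The next lemma is known from [5]. We include a short proof by the symmetry argument of Salez [18].

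**Lemma 1.** *For fixed $\zeta$, the BP messages on $\mathcal T$ converge almost surely to messages whose law $X=X_\zeta$ solves (5). With $S=\zeta+\sum_{i\le N}X_i$, we have $\mathrm E[\zeta/S]\to\max F$ as $\zeta\to0$.*

*Proof.* The even iterates increase to a limit $X^-$, and the odd iterates decrease to a limit $X^+\ge X^-$. These satisfy $X^\pm=(\zeta+\sum_{i\le\hat N}X_i^\mp)^{-1}$. Let $S^\pm=\zeta+\sum_{i\le N}X_i^\pm$. Size-biasing gives

$$\mathrm E\Bigl[1-\frac\zeta{S^+}\Bigr]=\mu\,\mathrm E\frac{X_1^+X_2^-}{1+X_1^+X_2^-}=\mathrm E\Bigl[1-\frac\zeta{S^-}\Bigr].$$

So $S^+=S^-$ and $X^+=X^-$ almost surely. By (3) and local convergence, $n^{-1}\sum_vq_v\to\mathrm E[\zeta/S]$ in probability. The last assertion follows from (4). ∎

### 7.1 Solution to the RDE for small $\zeta$

**Lemma 2.** *For every $\varepsilon>0$ there is $K$ such that, for all small $\zeta$,*

$$\mathrm P\bigl(X\ge\tfrac1{K\zeta}\bigr)\ge a-\varepsilon,\qquad \mathrm P\bigl(\tfrac1K\le X\le K\bigr)\ge b-a-\varepsilon,\qquad \mathrm P(X\le K\zeta)\ge1-b-\varepsilon .$$

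*Proof.* We work along a sequence $\zeta\to0$, and write $s\ll t$ for $s/t\to0$. Call a sequence $t$ a *gap of level $x$* if $\zeta\ll t\ll1/\zeta$ and $\mathrm P(X>\lambda t)\to x$ for every fixed $\lambda>0$.

Whenever $\zeta\le s\ll s'\le1/\zeta$, there is a gap $t$ with $s\ll t\ll s'$ along a subsequence. To see this, divide $[s,s']$ into $j\to\infty$ intervals, each with a ratio of endpoints tending to infinity. Take $t$ to be the geometric midpoint of the least likely interval.

Let $t$ be a gap of level $x$. By (5), $1/t$ is a gap of level $h(x)$. We claim that $x\in\{a,b\}$. Let $X'$ be an independent copy of $X$, and put

$$W=\frac{XX'}{1+XX'},\qquad J=\mathrm E[W;\,X\le t,\ X'>1/t].$$

Writing $1=\zeta/S+\sum_iX_i/S$ and size-biasing, we get

$$\begin{aligned}\mathrm P(S\le t)&=\mathrm E[\zeta/S;\,S\le t]+\mu\,\mathrm E[W;\,X+1/X'\le t],\\ \mathrm P(S>1/t)&=\mathrm E[\zeta/S;\,S>1/t]+\mu\,\mathrm E[W;\,X'+1/X>1/t].\end{aligned}$$

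Both $t$ and $1/t$ are gaps. So, up to events of vanishing probability, the events in the last terms are $\{X\le t,\,X'>1/t\}$ and $\{X\le t\}\cup\{X'>1/t\}$. Moreover, in probability, $W\to0$ on $\{X\le t,\,X'\le1/t\}$ and $W\to1$ on $\{X>t,\,X'>1/t\}$. Therefore

$$\varphi(1-x)=\mathrm E[\zeta/S]+\mu J+o(1),\qquad 1-\varphi(1-h(x))=\mu J+\mu xh(x)+o(1).$$

Subtracting gives $\mathrm E[\zeta/S]\to F(x)$. By Lemma 1, $x$ is a maximizer, which proves the claim.

Now fix $p\in(0,1)$ and let $Q=\inf\{t:\mathrm P(X>t)\le p\}$, so that $Q\le1/\zeta$. Each limit below is along a subsequence.

- Let $p<a$. If $\zeta Q\to0$, a gap between $\max(Q,\zeta)$ and $1/\zeta$ has level at most $p$, which is impossible.
- Let $p>b$. If $Q/\zeta\to\infty$, a gap between $\zeta$ and $Q$ has level at least $p$, which is impossible.
- Let $a<p<b$. If $Q\to\infty$, a gap $t$ between $1$ and $Q$ has level $b$. The smaller sequence $1/t$ then has level $a<b$, which is impossible. If $Q\to0$, a gap $t$ between $\max(Q,\zeta)$ and $1$ has level $a$. The larger sequence $1/t$ then has level $b$, which is again impossible.

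These bounds on the quantiles give the lemma. ∎

### 7.2 Labels on the infinite tree

Let $\lambda$ be the law that gives masses $a$, $b-a$ and $1-b$ to $1$, $\frac12$ and $0$. Since $h(a)=b$ and $h(b)=a$, this law is preserved by the rule

$$m(u\to v)=1-\max_{w\sim u,\ w\ne v}m(w\to u),\qquad \max\emptyset=0. \tag{6}$$

Hence $\mathcal T$ carries labels that satisfy (6) and for which the labels sent toward the root from any given depth are independent with law $\lambda$. The densities in Theorem 2 are the probabilities of the six classes at the root.

**Lemma 3.** *There are $\zeta_n\to0$ and $r_n\to\infty$ with the following properties.*

(a) *The labeled graph $G_n$ converges locally in probability to the labeled tree.*

(b) *For every $\varepsilon>0$ there is $\delta>0$ such that the following holds with probability tending to one. With at most $\varepsilon n$ exceptions, $q_v\ge\delta$ for $v\in V_D$, and $x_e\ge\delta$ for edges $e$ whose two labels are nonzero.*

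(c) *With probability tending to one, the balls of radius $r_n+2$ about two independent uniform edges are disjoint trees.*

*Proof.* Take $\zeta^{(k)}\to0$. By Lemma 1 we can choose $r^{(k)}\ge k$ so that, with probability at least $1-1/k$, the iterates $r^{(k)}$ and $r^{(k)}+1$ of a message on $\mathcal T$ are within a factor $2$ of their limit.

By Lemma 2, the law of the resulting label tends to $\lambda$. Lemma 2 and the recursion also show that (6) holds at a given edge with probability tending to one. Labels sent from disjoint subtrees are independent, so the labeled trees converge to the one described above.

The same bounds, inserted in (3), give the lower bounds in (b) with $\delta$ independent of $k$. For fixed $k$, the labels and the bounds on $R$ depend on a neighborhood of fixed radius, so local convergence transfers these statements to $G_n$. Now let $k=k(n)\to\infty$ sufficiently slowly. ∎

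We fix these parameters from now on. Call an edge *heavy* if its type is $(1,1)$ or $(1,\frac12)$. Where (6) holds, the heavy edges form a matching. Those of type $(1,1)$ pair up $V_P$. Those of type $(1,\frac12)$ pair $V_T$ with $V_H$, and the vertex of $V_T$ sends the $1$.

For $t\in\{\frac12,1\}$, a *$t$-chain* is a path $v_0,v_1,\dots,v_{2j+1}$ with two properties:

- for odd $i$, we have $m(v_i\to v_{i-1})=t$;
- for even $i\ge2$, the only neighbor of $v_i$ other than $v_{i-1}$ that sends it a label at least $t$ is $v_{i+1}$.

**Lemma 4.** *Suppose $a>0$. On the labeled tree, almost surely only finitely many $t$-chains begin with any given edge.*

*Proof.* We may assume that $\lambda(t)>0$. Given $m(v_1\to v_0)=t$, the successive two-step extensions form a Galton–Watson process.

For $t=1$, a child of $v_1$ has exactly one child sending $1$ with probability $a|h'(a)|$. All its siblings must send $0$, which contributes a factor $|h'(b)|$ to the expected count. Dividing by $\lambda(1)=a$ gives the mean offspring $h'(a)h'(b)$. For $t=\frac12$ the corresponding factors are $(b-a)|h'(b)|$ and $|h'(a)|$, and division by $b-a$ gives the same mean.

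Since $a$ is an interior maximizer, (1) implies $h'(a)h'(b)\le1$. There is no offspring with positive probability, because any child that extends the chain could instead have two children sending $t$. So the process dies out. ∎

## 8 Nearly critical sets

### 8.1 A first moment inequality

Let $L=\sum_vd_v$, and let $n_d$ be the number of vertices of degree $d$. Suppose that each half-edge is assigned a letter from a fixed finite alphabet. Let $\sigma_d$ be the empirical law of the $d$-tuple of letters at a vertex of degree $d$. Let $\mathcal I$ be the mutual information between the two letters on a uniform oriented edge. We write $\operatorname{Ent}$ for entropy. The following is a version of the star–edge inequality of [4].

**Lemma 5.** *For every $\varepsilon>0$, with probability tending to one, every assignment satisfies*

$$\sum_dn_d\operatorname{Ent}(\sigma_d)\ge\frac L2\,\mathcal I-\varepsilon n .$$

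*Proof.* It suffices to consider the configuration model, generated by listing the half-edges in uniform order and pairing consecutive entries. Fix an assignment, and let $\eta_1$ be the empirical law of its letters.

The list of letters is uniform over at least $n^{-O(1)}e^{L\operatorname{Ent}(\eta_1)}$ sequences. At most $n^{O(1)}e^{L\operatorname{Ent}(\eta)/2}$ of them produce a given law $\eta$ on oriented edges, since symmetrizing a law does not decrease its entropy. Thus $\mathrm P(\mathcal I\ge s)\le n^{O(1)}e^{-Ls/2}$.

Choose $d_0$ so that the half-edges at vertices of degree above $d_0$ admit at most $e^{\varepsilon n/2}$ assignments. There are $n^{O(1)}$ choices of $(\sigma_d)_{d\le d_0}$. Each arises from at most $\exp\bigl(\sum_{d\le d_0}n_d\operatorname{Ent}(\sigma_d)+\varepsilon n/2\bigr)$ assignments. By a union bound, the failure probability is at most $n^{O(1)}e^{-\varepsilon n/2}$. ∎

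Every subsequence of $(G_n)$ has a further subsequence along which Lemma 3(a), Lemma 3(b) and Lemma 5 hold almost surely for all large $n$. Until the end of Section 9 we fix such a deterministic sequence. Each bound $o(n)$ that we prove for it gives a bound $o_{\mathrm P}(n)$ for the random graphs.

The phrase *almost all* will mean all but $o(n)$. Since $\sum d_v^2=O(n)$, only $o(n)$ vertices lie within a fixed distance of a set of $o(n)$ vertices. By local convergence, every family of vertex-disjoint cycles has $o(n)$ members.

### 8.2 The dichotomy

Let $\Gamma(I)$ be the set of vertices with a neighbor in $I$. This set may intersect $I$. Call a sequence of sets $I\subseteq V$ *nearly critical* if

$$|I|-|\Gamma(I)|\ge\operatorname{def}(G)-o(n).$$

Let $D_1$ be the set of isolated vertices of $G[D]$. Every other component of $G[D]$ contains a cycle, so there are $o(n)$ of them. If $Y$ is any union of these other components, then $\Gamma(D_1\cup Y)\subseteq A\cup Y$. By (GE1), $D_1\cup Y$ is nearly critical. In particular, so are $D_1$ and $D$. The same argument in $G-v$ shows that $D(G-v)$ is nearly critical in $G$, uniformly in $v$.

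**Lemma 6.** *Let $I$ be nearly critical.*

(a) *Almost all of $V_D$ lies in $I\setminus\Gamma(I)$.*

(b) *For almost all oriented edges $(u,v)$ with two nonzero labels, $u\in I$ if and only if $v\in\Gamma(I)$.*

*Proof.* Sum the identity $q_v+\sum_{u\sim v}x_{uv}=1$ over $I$ and over $\Gamma(I)$, and subtract. This gives

$$|I|-|\Gamma(I)|=\sum_vq_v-\sum_{v\notin I}q_v-\sum_{v\in\Gamma(I)}q_v-\sum_{\substack{u\notin I,\ v\in\Gamma(I)\\u\sim v}}x_{uv}.$$

By (4), each of the last three sums is $o(n)$. Now apply Lemma 3(b). ∎

**Lemma 7.** *Suppose $a<b$, and let $I$ be nearly critical. Then*

$$\min\bigl\{|U\setminus(I\cap\Gamma(I))|,\ |U\cap(I\cup\Gamma(I))|\bigr\}=o(n).$$

*Proof.* Give $v\in U$ the color $(\mathbf 1_{v\in I},\mathbf 1_{v\in\Gamma(I)})$. By Lemma 6(b), on almost all edges of type $(\frac12,\frac12)$ the color of one end is the reverse of the color of the other.

Let $u_k$, $k\ge2$, be the limiting density of vertices of $U$ that receive exactly $k$ labels $\frac12$. Then $\sum_kku_k=\mu(b-a)^2$, and $u_k>0$ for some $k\ge3$. Pass to a subsequence along which the color distribution of these vertices converges to a law $\rho_k$ whenever $u_k>0$. Put

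$$\rho=\frac{\sum_kku_k\rho_k}{\sum_kku_k}.$$

Assign to each half-edge at $v$ a letter with three entries. The first is the incoming label. The second is the outgoing label computed by (6). The third is the color of $v$ if both labels are $\frac12$, and a blank otherwise.

On almost all edges, a fixed involution maps one letter to the other. In the limit the two labels of an edge are independent, so

$$\mathcal I\to2\operatorname{Ent}(\lambda)+(b-a)^2\operatorname{Ent}(\rho).$$

The letters at a vertex are determined by its incoming labels and, for a vertex of $U$, its color. The degrees are uniformly integrable, so

$$\limsup_n\frac1n\sum_dn_d\operatorname{Ent}(\sigma_d)\le\mu\operatorname{Ent}(\lambda)+\sum_ku_k\operatorname{Ent}(\rho_k).$$

Lemma 5 and the concavity of entropy now give

$$\sum_ku_k\operatorname{Ent}(\rho_k)\ \ge\ \frac12\Bigl(\sum_kku_k\Bigr)\operatorname{Ent}(\rho)\ \ge\ \sum_k\frac k2\,u_k\operatorname{Ent}(\rho_k).$$

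Since $k\ge2$, equality holds throughout. Thus $\operatorname{Ent}(\rho_k)=0$ for $k\ge3$, and by strict concavity all the $\rho_k$ equal $\rho$. So $\rho$ is a point mass. It is invariant under reversal, and is therefore concentrated on $(0,0)$ or on $(1,1)$. ∎

## 9 The Gallai–Edmonds decomposition

### 9.1 Classifying the vertices

**Lemma 8.** *The first table of Theorem 2 is correct for almost all vertices. If $G$ is even, then $|D\setminus D_1|=o(n)$. If $G$ is odd, then $D\setminus D_1$ and the largest component of $G[D]$ both differ from $U$ in $o(n)$ vertices.*

*Proof.* We repeatedly use the following principle. Suppose that a property of a heavy edge forces a $t$-chain from that edge to continue until it meets an exception to (6), or to a statement already proved for almost all vertices and edges. Then only $o(n)$ heavy edges have that property. Indeed, only $o(n)$ edges are within a fixed distance $\ell$ of an exception, and by Lemma 4 the limiting density of edges that begin a chain of length $\ell$ tends to zero as $\ell\to\infty$. If $a=0$, there are only $o(n)$ heavy edges in the first place. All inclusions below hold up to $o(n)$ vertices.

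*Step 1: the classes $V_D$ and $V_A$.* Lemma 6(a) gives $V_D\subseteq D_1$. By (6), a vertex of $V_A$ has a neighbor in $V_D$. So $V_A\subseteq A$.

*Step 2: the heavy edges.* Every vertex of $\Gamma(D)$ has at least two neighbors in $D$. For $A$ this is (GE3), and a factor-critical graph with more than one vertex has minimum degree at least two.

Let $v_0\in(V_P\cup V_H)\cap D$, and let $v_1$ be the neighbor that sends it $1$. Then $v_1$ has another neighbor $v_2\in D$. The vertex $v_2$ sends $0$ to $v_1$, so it receives $1$ from some $v_3\ne v_1$. By Step 1, $v_2\notin V_A$. Hence $v_3$ is unique and $v_2\in(V_P\cup V_H)\cap D$. Repeating the argument continues a $1$-chain. We conclude that $V_P\cup V_H$ is disjoint from $D$.

By Lemma 6(b) with $I=D$, the set $V_P\cup V_T$ is then disjoint from $\Gamma(D)$. So $V_P\subseteq C$. The same lemma shows that for almost all heavy edges $uv$ with $u\in V_T$ and $v\in V_H$,

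$$\text{either}\quad u,v\in C,\qquad\text{or}\quad u\in D_1\text{ and }v\in A. \tag{7}$$

If $a=b$, the classes $V_T$, $V_H$ and $U$ are negligible and the proof is complete. Assume $a<b$. By Lemma 7 with $I=D$, we may split the sequence into the following two cases.

*Step 3: the case $U\subseteq C$.* Let $v_0\in V_T\cap D$, with heavy edge $v_0v_1$. Then $v_1$ has another neighbor $v_2\in D$, and by the previous steps $v_2\in V_D\cup V_T$. The only $1$ received by $v_1$ comes from $v_0$, so $v_2\notin V_D$. Thus $v_2\in V_T\cap D$. Since $v_1$ sends $0$ to $v_2$, the heavy edge at $v_2$ leads away from $v_1$, and we continue a $\frac12$-chain.

Hence $V_T$ is disjoint from $D$, and (7) gives $V_T\cup V_H\subseteq C$. It follows that $|D\setminus D_1|=o(n)$, and $G$ is even.

*Step 4: the case $U\subseteq D\cap\Gamma(D)=D\setminus D_1$.* Let $v_0\in V_T$, and take a maximal $\frac12$-chain $v_0,\dots,v_{2j+1}$ beginning with its heavy edge. Apart from a set of starting points of arbitrarily small density, this chain has bounded length and is far from all exceptions. By (6), its vertices lie alternately in $V_T$ and $V_H$.

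The last vertex receives $\frac12$ from some $z\ne v_{2j}$, and sends $0$ to $z$. By maximality, $z$ receives at least two labels $\frac12$, so $z\in U\subseteq D$. Now (7) gives $v_{2j+1}\in A$ and $v_{2j}\in D_1$. Working backward along the chain gives $v_1\in A$ and $v_0\in D_1$. Thus $V_T\subseteq D_1$ and $V_H\subseteq A$, and $D\setminus D_1$ agrees with $U$.

Finally, suppose that along a subsequence no component of $G[D]$ contains almost all of $U$. Then some union $Y$ of components with more than one vertex has both $|U\cap Y|$ and $|U\setminus Y|$ of order $n$. The set $D_1\cup Y$ contradicts Lemma 7. So one component contains almost all of $U$, and $G$ is odd. ∎

### 9.2 Classifying the edges

**Lemma 9.** *The second table of Theorem 2 is correct for almost all edges, except possibly for those of type $(\frac12,\frac12)$ when $G$ is even.*

*Proof.* Let $v_0v_1$ be a heavy edge inside $C$ with $m(v_1\to v_0)=1$. Suppose that a maximum matching $M$ omits it. By (GE2), $M$ matches $v_1$ to another vertex $v_2\in C$. This vertex sends $0$ to $v_1$ and is not in $V_A$. So it receives $1$ from a unique vertex $v_3\ne v_1$.

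The edge $v_2v_3$ is heavy, lies inside $C$ by Lemma 8, and is omitted by $M$. This continues a $1$-chain. By the principle in the proof of Lemma 8, almost all heavy edges inside $C$ are mandatory.

An edge of type $(1,0)$ has an end in $V_D$. An edge of type $(1,\frac12)$, $(\frac12,\frac12)$ or $(\frac12,0)$ has an end in $V_T\cup U$, and this end is in $D$ when $G$ is odd. Edges with an end in $D$ are flexible.

It remains to consider type $(0,0)$, and type $(\frac12,0)$ when $G$ is even. Almost all such edges have no end in $D$. An end that sends $0$ belongs to $V_A\cup V_P\cup V_H$. It is therefore either in $A$ or covered by a different, mandatory edge. In both cases the edge is blocking. ∎

### 9.3 Removing two vertices

**Lemma 10.** *Suppose that $a<b$ and $G$ is even. For almost all $u\in U$, we have $\nu(G-u-v)\ge\nu(G)-1$ for all but $o(n)$ vertices $v\in U$, uniformly in $u$.*

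*Proof.* Fix a perfect matching $M$ of $G[C]$, and write $\bar w$ for the partner of $w$. For $u\in C$, let $O_u$ be the set of vertices reached from $u$ by an alternating path in $G[C]$ whose first and last edges are in $M$. Exchanging edges along the path shows that $\nu(G-u-v)\ge\nu(G)-1$ for $v\in O_u$.

For $B\subseteq C$, let $O=\bigcup_{u\in B}O_u$. We claim that $D\cup O$ is nearly critical, uniformly in $B$. Call $w\in C$ *stuck* if $w\in\Gamma(O)$ and $\bar w\notin O$. Then $|\Gamma(O)\cap C|$ is at most $|O|$ plus the number of stuck vertices, and $\Gamma(O)\setminus C\subseteq\Gamma(D)$. So it suffices to associate disjoint cycles with the stuck vertices. These cycles will be blossoms in the sense of Edmonds [7].

Let $w$ be stuck, and take an alternating path as above from $B$ to a neighbor $v$ of $w$. If $w$ were off this path, or if it preceded $\bar w$ on the path, we would have $\bar w\in O$. So the path visits $\bar w$ and then $w$.

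The part of the path from $w$ to $v$, together with the edge $vw$, is an odd cycle $Q_w$ in which $M$ matches all vertices except $w$. Call the part from $B$ to $w$ the *stem*. Going around $Q_w$ in the two directions shows that $Q_w\subseteq O$. For each stuck $w$, choose the stem and the cycle so that the stem is as short as possible.

Suppose that $Q_w$ meets $Q_{w'}$ with $w\ne w'$. Follow the stem of $w'$ and continue around $Q_{w'}$. Let $y$ be the first vertex on this path that lies in $Q_w\cup\{\bar w\}$. This set is closed under taking partners, so $y$ precedes $\bar y$ on the path.

If $y\ne\bar w$, we could continue alternately from $y$ along $Q_w$ to $w$ and then to $\bar w$. This would give $\bar w\in O$. Hence $y=\bar w$. Since $\bar w\notin O$ and $Q_{w'}\subseteq O$, the vertex $\bar w$ lies on the stem of $w'$. A proper initial segment of that stem is then a stem for $Q_w$. So the stem of $w$ is strictly shorter than that of $w'$. By symmetry the reverse also holds, a contradiction. The cycles are disjoint, and the claim follows.

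By Lemmas 7 and 8, there is $\delta_n\to0$ such that for every $B$,

$$|O\cap U|\le\delta_nn\qquad\text{or}\qquad|U\setminus O|\le\delta_nn. \tag{8}$$

Let $B_0$ be the set of $u\in U\cap C$ with $|O_u\cap U|\le\delta_nn$. Starting from $B=\emptyset$, add the vertices of $B_0$ one at a time. Each step increases $|O\cap U|$ by at most $\delta_nn$. For large $n$, the first alternative in (8) therefore persists up to $B=B_0$.

On the other hand, $\bar u\in O_u$. Almost all of $C\setminus U$ is paired within itself by mandatory edges, so $\bar u\in U$ for almost all $u\in U$. Hence $|B_0|=o(n)$. For every other $u\in U\cap C$, the second alternative in (8) holds with $B=\{u\}$. ∎

## 10 Switching two edges

We return to the random graph. Choose independent uniform oriented edges $(u,v)$ and $(u',v')$. If the four vertices are distinct and neither $uv'$ nor $u'v$ is an edge, replace the two marked edges by $(u,v')$ and $(u',v)$. Otherwise do nothing. Call the resulting graph $G'$.

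This operation is an involution. So $G'$ with its marked edges has the same law as $G$ with its marked edges.

Below, *with high probability* means outside an event of probability $o(1)$. By Lemma 3(c), with high probability each of the four vertices sends the same label along its marked edge in $G$ and in $G'$, and receives the same labels along its other edges. A marked vertex avoids any set of $o_{\mathrm P}(n)$ vertices determined by $G$, or by $G'$, with high probability.

### 10.1 Completing the proof of Theorem 2

It remains to treat edges of type $(\frac12,\frac12)$ when $a<b$ and $G$ is even. Let $\mathcal E$ be the event that all four vertices send $\frac12$ along their marked edges.

Suppose that $\mathcal E$ holds and $G$ is even. By Lemmas 8 and 10, with high probability the four vertices lie in $C(G)$, and $G-u-v'$ has a matching of size $\nu(G)-1$. Adding $uv'$ gives a matching of $G'$ of size $\nu(G)$.

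The components of $G[D]$ are still odd components of $G'-A(G)$. By (GE1), every matching of $G'$ misses at least $\operatorname{def}(G)$ vertices of $D(G)$. Hence $\nu(G')=\nu(G)$ and $D(G')\subseteq D(G)$. In particular, $G'$ is even and $uv'$ is not blocking in $G'$.

The same argument applies with $G$ and $G'$ interchanged. So on $\mathcal E$, if $G'$ is even then so is $G$, with high probability. Consequently

$$\mathrm P(\mathcal E,\ G'\text{ even},\ uv'\text{ blocking in }G')\to0 .$$

Given $G'$, its marked edges are independent and uniform. The second has type $(\frac12,\frac12)$ with conditional probability tending to $(b-a)^2>0$. Thus an even graph has only $o_{\mathrm P}(n)$ blocking edges of type $(\frac12,\frac12)$.

Finally, by (6), almost every edge of this type shares an end with another edge of this type. If the first is mandatory, the second is blocking. So only $o_{\mathrm P}(n)$ edges of this type are mandatory. Together with Lemmas 8 and 9, this proves Theorem 2. ∎

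### 10.2 Completing the proof of Theorem 1

The two labels of a uniform edge are asymptotically independent with law $\lambda$. So part (a) follows from Theorem 2 and Lemma 8.

For part (b), write the marked edges of $G$ as $(u,z)$ and $(y,v)$, so that those of $G'$ are $(u,v)$ and $(y,z)$. Let $\mathcal E$ be the event that

- $u$ sends $1$ and $v$ sends $\frac12$ along their marked edges, and
- each of $y$ and $z$ receives at least two labels $1$ along unmarked edges.

Since $0<a<b$ and $\mathrm P(\hat N\ge2)>0$, both $\mathrm P(\mathcal E\mid G)$ and $\mathrm P(\mathcal E\mid G')$ converge in probability to the same constant $p>0$. The following statements hold on $\mathcal E$ with high probability.

The vertices $y$ and $z$ belong to $V_A$, and hence to $A$, in both graphs. Put $K=G-y-z$, so that $G'-y-z=K+uv$. By (GE4),

$$D(K)=D(G),\qquad D(K+uv)=D(G'),\qquad\nu(K)=\nu(G)-2 .$$

In $G$ we have $u\in V_D$ and $v\in V_T\cup U$. So $u\in D(K)$, while $v\in D(K)$ exactly when $G$ is odd. In $G'$ we have $u\in V_T$. So $G'$ is even exactly when $u\notin D(K+uv)$. Since $\nu(K-u)=\nu(K)$, this is equivalent to $\nu(K+uv)>\nu(K)$. Therefore

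$$G'\text{ is even}\iff\text{some maximum matching of }K\text{ misses both }u\text{ and }v. \tag{9}$$

If $G$ is even, then $v\notin D(K)$, and (9) shows that $G'$ is odd.

If $G$ is odd, then $v\in D(G)$. The sets $D(G-v)$ are nearly critical uniformly in $v$, and the two marked edges are independent given $G$. Lemma 6(a) therefore gives $u\in D(G-v)$. So some maximum matching of $G$ misses both $u$ and $v$. Deleting its edges at $y$ and $z$ leaves a maximum matching of $K$, and (9) shows that $G'$ is even.

We have proved that $p\,\mathrm P(G\text{ even})=p\,\mathrm P(G'\text{ odd})+o(1)$. Since $G$ and $G'$ have the same law, part (b) follows.

For part (c), average the two columns of the table when $0<a<b$. When $a=b$ the columns coincide. When $a=0$ we have $b=1$, and both edge proportions vanish in both columns. ∎

### 10.3 Proof of Corollary 1

Given its degrees, $G(n,c/n)$ is uniform, and its degrees satisfy our hypotheses in probability with $\pi$ the Poisson$(c)$ law. Here $h(x)=e^{-cx}$.

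If $c\le e$, then $(h\circ h)'\le c/e\le1$, with equality at no more than one point. So $h\circ h$ has a unique fixed point.

Let $c>e$. The function $h\circ h$ has only one inflection point, and hence at most three fixed points. At the fixed point $x_0$ of $h$ its derivative is $(cx_0)^2>1$, so $x_0$ does not maximize $F$, by (1). The maximizers are therefore the other two fixed points, and they satisfy $0<a<b$. In both cases the Assumption holds, and Theorem 1 applies after conditioning on the degrees.

For $c>e$, condition $G(n,c/n)$ on being even, or on being odd. Both events have probability tending to $1/2$, so both conditioned sequences still converge locally to the Poisson$(c)$ tree. By Theorem 1(a), their limiting proportions of mandatory edges differ by $2a(b-a)>0$, and those of blocking edges differ by $2(1-b)(b-a)>0$. ∎
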